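\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Volume of foliations via the generic leaf]{Volume of algebraically integrable foliations via the generic leaf}
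\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 37F75}
\keywords{Volume, Algebraically integrable foliation, Generic leaf, Stable family}

\begin{abstract}
Han, Jiao, Li, and Liu proved that the volumes of canonical algebraically integrable foliations form a discrete set once the rank and the volume of a general leaf are fixed. We give a short proof of their theorem, including its log canonical version with real coefficients in a DCC set and its consequences for locally stable families.

We compare the foliation directly with a stable family that extends the log canonical model of its generic leaf. The proof needs no minimal model program for foliations, no toroidal reduction of the foliation, and no ACC theorem for foliated thresholds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\Cc$. A set of non-negative real numbers is called \emph{discrete} if it meets every bounded interval in a finite set.

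By a theorem of Hacon, M\textsuperscript{c}Kernan, and Xu \cite[Theorem 1.3]{HMX14}, the descending chain condition (DCC) holds for the volumes of log canonical (lc) varieties of a given dimension. Han, Jiao, Li, and Liu \cite{HJLL24} found counterparts of this theorem for algebraically integrable foliations and for locally stable families. The four theorems in this introduction are theirs. Our contribution is a simpler proof.

\smallskip

\noindent\textbf{Volume of Foliations}. Does the DCC also hold for the volumes of foliations with canonical singularities in a given dimension? This was asked by Hacon and Langer for surfaces \cite{HL21} and by Cascini in general \cite[Section 3]{Cas21}. When the leaves are algebraic and their volume is fixed, more is true.

\begin{thm}[{\cite[Theorem 1.2]{HJLL24}}]\label{thm: foliation}
Fix a positive integer $d$ and a real number $v$. Consider all algebraically integrable foliations $\Ff$ of rank $d$ with canonical singularities on normal projective varieties, such that the normalization $L$ of a general leaf has $\vol(K_L)=v$. Then the numbers $\vol(K_\Ff)$ form a discrete set. In particular, they satisfy the DCC, and the positive ones are bounded away from zero.
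\end{thm}

\noindent\textbf{Volume of Stable Families}. The fibers of a stable family are the leaves of a foliation, which leads to a parallel statement on the relative canonical divisor.

\begin{thm}[{\cite[Theorem 1.4]{HJLL24}}]\label{thm: family}
Fix a positive integer $d$ and a real number $v>0$. Consider all stable families $X\to Z$ over reduced projective schemes whose generic fiber is normal, of dimension $d$, and of volume $v$. Then the numbers $\vol(K_{X/Z})$ form a discrete set, and they are bounded away from zero on the families of maximal variation.
\end{thm}

\noindent\textbf{Log Versions}. Both statements come from the following theorem, which is the main result.

\begin{thm}[{\cite[Theorem 1.5]{HJLL24}}]\label{thm: main}
For every positive integer $d$, DCC set $\Gamma\subset[0,1]$, and real number $v>0$, one can find $\delta>0$ and a discrete set $\Gamma_0$ with the following property. Let $(X,\Ff,B)$ be a projective lc foliated triple, where $\Ff$ is algebraically integrable of rank $d$ and $B$ has coefficients in $\Gamma$. Write $(K_\Ff+B)|_L=K_L+B_L$ on the normalization $L$ of a general leaf, and suppose that $\vol(K_L+B_L)=v$. Then:
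\begin{enumerate}
\item $\vol(K_\Ff+B)\geq\delta$ whenever $K_\Ff+B$ is big.
\item $\vol(K_\Ff+B)\in\Gamma_0$ whenever $(L,B_L)$ has a good minimal model.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{HJLL24}}]\label{thm: log family}
For $d,\Gamma,v$ as above, one can find $\delta>0$ and a discrete set $\Gamma_0$ with the following property. Let $(X,B)\to Z$ be a locally stable family over a reduced projective scheme, with normal generic fiber and with coefficients in $\Gamma$. Suppose that a general fiber $(X_z,B_z)$ has dimension $d$ and $\vol(K_{X_z}+B_z)=v$. Then:
\begin{enumerate}
\item $\vol(K_{X/Z}+B)\geq\delta$ whenever $K_{X/Z}+B$ is big.
\item $\vol(K_{X/Z}+B)\in\Gamma_0$ whenever $(X_z,B_z)$ has a good minimal model.
\end{enumerate}
\end{thm}

\noindent\textit{Idea of the Proofs}. The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{HJLL24}. It transforms $(X,\Ff,B)$ into a stable family step by step. This takes ACSS and core modifications and the foliated minimal model program \cite{ACSS21,CHLX23,LMX25}, followed by locally stable reduction \cite{FS22}. For part (1), it also establishes the ACC for foliated pseudo-effective thresholds, using foliated Mori fiber spaces and the ACC for foliated lc thresholds \cite{DLM23}.

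We use none of these steps. Take an ordinary log resolution of $(X,B)$ on which $\Ff$ becomes a fibration. Let $V$ be the generic fiber, and let $\Delta$ be the boundary cut out on $V$ by the strict transform of $B$ and the reduced exceptional divisor. Let $\Theta\leq\Delta$ be a boundary such that $(V,\Theta)$ has an lc model. After a field extension of bounded degree, this model is the generic fiber of a stable family $(Y,C)\to T$ pulled back from the moduli stack, and $\vol(K_{Y/T}+C)$ lies in a discrete set.

Now take any smooth model $W$ of $Y$ with morphisms $p\colon W\to X$ and $q\colon W\to Y$. For a divisor $\Phi$ on $V$, let $D(\Phi)$ be the canonical divisor of the foliation on $W$ plus the closure of the crepant pullback of $\Phi$. The proof rests on two identities,
$$D(\Delta)=p^*(K_\Ff+B)+E_p,\qquad D(\Theta)=q^*(K_{Y/T}+C)+E_q,$$
where $E_p$ and $E_q$ are effective and are exceptional for $p$ and $q$ respectively. They are checked one prime divisor at a time, so the special fibers of $W\to T$ need not have any good properties. Along horizontal divisors they hold by definition. Along vertical divisors they hold because both foliations are lc.

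Taking $\Theta=\Delta$ gives (2). For (1), we take for $\Theta$ a rounding down of $\Delta$, and we must know that $D(\Theta)$ is still big. Since $\Phi\mapsto D(\Phi)$ is affine, this only uses that the sum of a big divisor and a pseudo-effective divisor is big.

\begin{rem}
We keep three ideas from \cite{HJLL24}: passing to a finite cover of the moduli space of stable pairs, deducing discreteness from intersection numbers of nef Cartier divisors, and proving (1) by lowering the coefficients and applying \cite{Fil20}. In particular, like \cite{HJLL24}, we rely on the birational geometry and the moduli theory of ordinary pairs. The results we need are stated in Section \ref{sec: families}.

The two local computations in Section \ref{sec: foliations} are known in substance. See \cite[Lemmas 3.4 and 4.3]{Dru21} for the first and \cite{ACSS21} for the circle of ideas behind the second. The principle that the pseudo-effectivity of $K_\Ff+B$ can be read off from a general leaf is familiar from weak positivity, see for instance \cite{CP19,Dru17}. Related results under other hypotheses are a lower bound for stable families over curves with klt general fiber \cite{CPT25}, and the DCC for foliations that are birationally bounded by algebraically integrable families \cite{Fan25}.
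\end{rem}

\section{Pairs and locally stable families}\label{sec: families}

Our terminology for pairs is that of \cite{KM98,BCHM10}, and for families that of \cite{Kol23}. Divisors have real coefficients unless they are said to be prime, reduced, or Cartier.

\subsection{Preliminaries}

Let $p\colon W\to X$ be a generically finite surjective morphism of normal projective varieties. A divisor on $W$ is \emph{$p$-exceptional} if its image has codimension at least two. Let $D$ be an $\Rr$-Cartier divisor on $X$. Let $P$ be a nef $\Rr$-Cartier divisor on $W$, and let $E\geq0$ be a divisor on $W$. We use three standard facts.
\begin{itemize}
\item[(V1)] If $E$ is $p$-exceptional, then $\vol(p^*D+E)=\deg p\cdot\vol(D)$.
\item[(V2)] If $E$ is $p$-exceptional and $P\leq p^*D+E$, then $P\leq p^*D$.
\item[(V3)] If $P$ is big and $\vol(P+E)=\vol(P)$, then $P^{\dim W-1}\cdot E=0$.
\end{itemize}
For the first two, factor $p$ as a birational morphism $\pi$ followed by a finite morphism. Then (V1) holds because adding an effective $\pi$-exceptional divisor to a pullback creates no new sections, and (V2) is the negativity lemma \cite[Lemma 3.6.2]{BCHM10} for $\pi$ and $p^*D-P$. Fact (V3) is part of \cite[Theorem B]{FKL16}.

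\begin{defn}
Let $(V,\Phi)$ be a projective lc pair. Let $\phi\colon V\dashrightarrow V^c$ be a birational map to a normal projective variety that extracts no divisor, and put $\Phi^c:=\phi_*\Phi$. We call $(V^c,\Phi^c)$ the \emph{lc model} of $(V,\Phi)$ if $K_{V^c}+\Phi^c$ is ample and
$$\alpha^*(K_V+\Phi)-\beta^*(K_{V^c}+\Phi^c)$$
is effective and $\beta$-exceptional for a common resolution $\alpha\colon\tilde V\to V$, $\beta\colon\tilde V\to V^c$.
\end{defn}

The lc model is unique, is lc, and has the same volume as $(V,\Phi)$. It exists if $K_V+\Phi$ is big and $(V,\Phi)$ has a good minimal model.

\begin{thm}\label{thm: pairs}
Let $(V,\Phi)$ be a projective log smooth pair of dimension $d$ such that $K_V+\Phi$ is big.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{BCHM10})} If $\Phi$ has coefficients in $[0,1)$, then $(V,\Phi)$ has an lc model.
\item \textup{(\cite[Lemma 7.3]{HMX14}, \cite[Theorem 8.1]{BZ16})} If $\Phi$ has coefficients in a DCC set $\Gamma\subset[0,1]$, then $K_V+e\Phi$ is big for some $e\in(0,1)$ depending only on $d$ and $\Gamma$.
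\item \textup{(\cite[Theorem 1.3]{Fil20})} If $\Phi$ has coefficients in $I_m:=\{0,\frac1m,\dots,\frac{m-1}{m}\}$, then $\vol(K_V+\Phi)$ lies in a discrete set depending only on $d$ and $m$.
\end{enumerate}
\end{thm}

The reference for (3) treats $\epsilon$-lc pairs with coefficients in a finite set. It applies because a log smooth pair with coefficients in $I_m$ is $\frac1m$-lc.

We also consider geometrically integral pairs over a \emph{function field} $k$, that is, a finitely generated extension of $\Cc$. As $\bar k$ is abstractly isomorphic to $\Cc$, the results above apply over $\bar k$. If the lc model exists over $\bar k$, then by uniqueness and Galois descent it is defined over $k$.

\subsection{Moduli of stable families}

A pair $(V,\Phi)$ is \emph{stable} if it is projective and semi-log canonical (slc), and $K_V+\Phi$ is ample. Over a reduced base $T$, a family $g\colon(Y,C)\to T$ is \emph{locally stable} if $g$ is flat and projective with connected fibers, $C$ is a non-negative combination of relative Mumford divisors, $K_{Y/T}+C$ is $\Rr$-Cartier, and all fibers are slc \cite[4.7]{Kol23}. It is \emph{stable} if all fibers are stable. Both notions, and the formation of $K_{Y/T}+C$, are compatible with reduced base change.

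\begin{thm}\label{thm: moduli}
Fix a positive integer $d$ and a real number $v>0$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{HMX18}, \cite[6.8.4]{Kol23})} Given a DCC set $\Gamma\subset[0,1]$, only finitely many coefficients occur in the stable pairs of dimension $d$ and volume $v$ with coefficients in $\Gamma$.
\item \textup{(\cite[Theorems 4.1 and 4.8]{Kol23}; see \cite[Section 2]{MZ23} for the language of stacks)} Given $\va=(a_1,\dots,a_r)\in(0,1]^r$, the stable families $(Y,\sum a_iD_i)\to T$ over reduced bases, with marked divisors $D_i$ and with fibers of dimension $d$ and volume $v$, are represented by a proper Deligne--Mumford stack $\Mm_\va$. Its coarse moduli space is projective.
\item \textup{(\cite{Fuj18}, \cite[Theorem 2.13 and Corollary 2.14]{PX17})} If $(Y,C)\to T$ is a stable family with rational coefficients over a normal projective variety, then $K_{Y/T}+C$ is nef.
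\item \textup{(\cite[Corollary 4.55]{Kol23})} If $g\colon(Y,C)\to T$ is locally stable and $T$ is smooth, then $(Y,C+g^*Q)$ is slc for every reduced simple normal crossing divisor $Q$ on $T$, including $Q=0$.
\end{enumerate}
\end{thm}

\subsection{Stable pairs over function fields}

The next proposition is our only use of the moduli stack. The computation of the volume follows Step 3 of the proof of \cite[Theorem 4.1]{HJLL24}, but we do not need to discuss variation or bigness.

\begin{prop}\label{prop: extension}
For $d,\Gamma,v$ as in Theorem \ref{thm: main}, there is a discrete set $\Lambda(d,\Gamma,v)$, closed under addition, with the following property. Let $(V,\Phi)$ be a geometrically integral lc stable pair over a function field $k$, of dimension $d$ and volume $v$, with coefficients in $\Gamma$. Then there are a finite extension $k'/k$, a smooth projective variety $T$ with $\Cc(T)=k'$, and a stable family $(Y,C)\to T$ with generic fiber $(V,\Phi)_{k'}$, such that $K_{Y/T}+C$ is nef and
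$$\frac{\vol(K_{Y/T}+C)}{[k':k]}\in\Lambda(d,\Gamma,v).$$
\end{prop}

\begin{proof}
Write $\Phi=\sum a_iD_i$, with distinct $a_i>0$ and with non-zero reduced divisors $D_i$ that have no common components. By Theorem \ref{thm: moduli}(1), there are finitely many possibilities for $\va=(a_i)$. For each of them, fix a finite surjective morphism $S\to\Mm_\va$ from a scheme. Such a morphism exists for any Deligne--Mumford stack of finite type \cite[Th\'eor\`eme 16.6]{LMB00}. We may take $S$ normal, and it is projective because it is finite over the coarse moduli space. Let $N$ bound the lengths of the fibers of $S\to\Mm_\va$, and let $(\Xx,\sum a_i\Dd_i)\to S$ be the corresponding family.

We claim that there are real numbers $c_j>0$ and nef Cartier divisors $H_j$ on $\Xx$ such that
\begin{equation}\label{eq: nef decomposition}
K_{\Xx/S}+\sum a_i\Dd_i\sim_\Rr\sum c_jH_j.
\end{equation}
For rational $\va$ this is Theorem \ref{thm: moduli}(3). In general, let $U$ be the smallest rational affine subspace containing $\va$. The vectors $\vb$ for which $K_{\Xx/S}+\sum b_i\Dd_i$ is $\Rr$-Cartier form a rational affine subspace, which therefore contains $U$. Stratify $S$ so that the normalized fibers have a simultaneous log resolution over each stratum. Then the condition on $\vb\in U$ that all fibers be slc becomes a finite list of rational affine inequalities $\ell(\vb)\geq0$. For each of them, either $\ell(\va)>0$ or $\ell$ vanishes on $U$. Since relative ampleness is open, $(\Xx,\sum b_i\Dd_i)\to S$ is stable for all $\vb\in U$ near $\va$. Writing $\va$ as a convex combination of rational such $\vb$ and applying Theorem \ref{thm: moduli}(3), we get \eqref{eq: nef decomposition}.

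The pair $(V,\Phi)$ defines a $k$-point of $\Mm_\va$. The fiber of $S$ over this point is a non-empty $k$-scheme of length at most $N$, so it has a point over an extension $k'$ with $[k':k]\leq N$. Choose a smooth projective model $T$ of $k'$ on which this point extends to a morphism $T\to S$. Let $(Y,C)\to T$ be the pulled back family, and let $u\colon Y\to\Xx$ be the projection. By \eqref{eq: nef decomposition}, $K_{Y/T}+C$ is nef and
$$\vol(K_{Y/T}+C)=\Big(\sum c_ju^*H_j\Big)^{\dim Y}.$$
This number is zero if $\dim Y>\dim\Xx$. Otherwise it is a combination, with non-negative integer coefficients, of the monomials $M$ in the $c_j$ of degree at most $\dim\Xx$. So we can take for $\Lambda(d,\Gamma,v)$ the additive monoid generated by the numbers $M/N!$, for all the possible $\va$. It is discrete because it is generated by finitely many positive numbers.
\end{proof}

\section{Algebraically integrable foliations}\label{sec: foliations}

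\subsection{Definitions and conventions}

A dominant rational map $f\colon X\dashrightarrow Z$ from a normal variety, of relative dimension $d$, \emph{induces} the saturated subsheaf $\Ff\subset T_X$ of vector fields that annihilate $\Cc(Z)$. These subsheaves are the \emph{algebraically integrable foliations} of rank $d$. We may always take $\Cc(Z)$ algebraically closed in $\Cc(X)$. A \emph{general leaf} is then the closure of a general fiber of $f$, and a hypothesis on the general leaf is one that holds over a dense open subset of $Z$.

If $W\dashrightarrow X$ is dominant and generically finite, we write $\Ff_W$ for the foliation induced by $W\dashrightarrow Z$. Fix a rational $d$-form on $X$ whose restriction to $\Ff$ is non-zero. It is a rational section of $(\det\Ff)^*$, and its divisor is $K_\Ff$. We use the pullbacks of this one form to define every $K_{\Ff_W}$ and the canonical divisors of generic fibers. The formulas below are therefore equalities of divisors.

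A prime divisor $E$ on $W$ is \emph{invariant} if $\Ff_W\subset T_W(-\log E)$ at the generic point of $E$. This happens exactly when $E$ is \emph{vertical}, that is, when $\ord_E$ is non-trivial on $\Cc(Z)$. The other prime divisors are \emph{horizontal}.

\begin{defn}\label{defn: lc}
We call $(X,\Ff,B)$ a \emph{foliated triple} if $B\geq0$ and $K_\Ff+B$ is $\Rr$-Cartier. For a prime divisor $E$ on a birational model $h\colon W\to X$, put
$$a(E,\Ff,B):=\mult_E\big(K_{\Ff_W}-h^*(K_\Ff+B)\big).$$
The triple is \emph{lc} if $a(E,\Ff,B)\geq-1$ for all horizontal $E$ and $a(E,\Ff,B)\geq0$ for all vertical $E$. The foliation $\Ff$ has \emph{canonical singularities} if $K_\Ff$ is $\Qq$-Cartier and $a(E,\Ff,0)\geq0$ for all $E$.
\end{defn}

In \cite{HJLL24}, lc means that $a(E,\Ff,B)\geq-1$ for all $E$. This is equivalent (cf.\ \cite{LMX25}). Indeed, suppose that $E$ is vertical with discrepancy $-b<0$. At a general point of $E$, take coordinates $x_1,\dots,x_n$ in which $E=\{x_1=0\}$ and the foliation is spanned by the last $d$ coordinate fields. The blow-up of $\{x_1=x_n=0\}$ with weights $(l,1)$ extracts a divisor of discrepancy $1-lb$, which is less than $-1$ for large $l$.

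\subsection{Vertical divisors}

\begin{lem}\label{lem: vertical}
Let $(X,\Ff,B)$ be a projective lc algebraically integrable foliated triple, and let $p\colon W\to X$ be a generically finite surjective morphism from a normal projective variety. For every vertical prime divisor $E$ on $W$,
$$\mult_E\big(K_{\Ff_W}-p^*(K_\Ff+B)\big)\geq0,$$
and equality holds if $E$ is not $p$-exceptional.
\end{lem}

\begin{proof}
By Zariski's lemma \cite[Lemma 2.45]{KM98}, there is a birational model $X_0\to X$ such that $p_0\colon W\dashrightarrow X_0$ maps $E$ onto a prime divisor $E_0$. This divisor is also vertical. Near a general point of $E$, the map $p_0$ has the form $(x_1,x_2,\dots,x_n)\mapsto(x_1^r,x_2,\dots,x_n)$ in analytic coordinates, with $r\geq1$. Hence, near this point,
$$T_W(-\log E)=p_0^*T_{X_0}(-\log E_0).$$
As $E$ and $E_0$ are invariant, $\Ff_W$ and $p_0^*\Ff_{X_0}$ are subbundles of this bundle. They agree away from $E$, so they are equal. Thus $K_{\Ff_W}=p_0^*K_{\Ff_{X_0}}$ along $E$, and the multiplicity in the statement is $r\cdot a(E_0,\Ff,B)\geq0$. If $E$ is not $p$-exceptional, then $E_0$ is a divisor on $X$, so we also have $a(E_0,\Ff,B)=-\mult_{E_0}B\leq0$.
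\end{proof}

\begin{lem}\label{lem: family is lc}
Let $g\colon(Y,C)\to T$ be a locally stable family with normal generic fiber over a smooth variety. Then $Y$ is normal, the foliation $\Gg$ induced by $g$ has $K_\Gg=K_{Y/T}$, and $(Y,\Gg,C)$ is lc.
\end{lem}

\begin{proof}
The morphism $g$ is flat, its fibers are reduced, and its generic fiber is normal. So $g$ is smooth outside a subset of codimension at least two in $Y$. Since $(Y,C)$ is slc by Theorem \ref{thm: moduli}(4), it follows that $Y$ is normal, $(Y,C)$ is lc, and $K_\Gg=K_{Y/T}$.

Let $E$ be a prime divisor on a smooth birational model $W\to Y$. If $E$ is horizontal, then $K_{\Gg_W}=K_{W/T}$ along $E$, so $a(E,\Gg,C)=a(E,Y,C)\geq-1$.

Suppose that $E$ is vertical. The restriction of $\ord_E$ to $\Cc(T)$ is a non-trivial discrete valuation. Its residue field has transcendence degree at least $\dim E-(\dim Y-\dim T)=\dim T-1$. By \cite[Lemma 2.45]{KM98}, its center on some smooth birational model $T'\to T$ is a prime divisor $Q$. The base change of $g$ to $T'$ is locally stable, and its relative log canonical divisor is the pullback of $K_{Y/T}+C$. So this base change does not affect $a(E,\Gg,C)$. We may therefore assume that $T'=T$ and, after shrinking $T$, that $Q$ is smooth.

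Near a general point of $E$, the morphism $g_W\colon W\to T$ has the form $(x_1,\dots,x_n)\mapsto(x_1^r,x_2,\dots,x_{\dim T})$. Thus $T_W(-\log E)\to g_W^*T_T(-\log Q)$ is surjective there, with kernel $\Gg_W$. Along $E$ we get $K_{\Gg_W}=K_W+E-g_W^*(K_T+Q)$, and so
$$a(E,\Gg,C)=a(E,Y,C+g^*Q)+1\geq0$$
by Theorem \ref{thm: moduli}(4).
\end{proof}

\subsection{The generic leaf and its stable models}

\begin{nota}\label{nota: leaf}
Let $(X,\Ff,B)$ be a projective lc algebraically integrable foliated triple of rank $d$. Choose a log resolution $h\colon X'\to X$ of $(X,B)$ such that $\Ff_{X'}$ is induced by a morphism $X'\to Z$ with connected fibers onto a normal projective variety. Let $\Exc(h)$ be the reduced exceptional divisor. Put $k:=\Cc(Z)$, and let $V$ be the generic fiber of $X'\to Z$. It is a smooth, projective, geometrically integral $k$-variety of dimension $d$, and $K_{\Ff_{X'}}|_V=K_V$. Define $\Delta$ and $B_V$ by
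$$\Delta:=\big(h_*^{-1}B+\Exc(h)\big)|_V,\qquad K_V+B_V:=h^*(K_\Ff+B)|_V.$$
The pair $(V,\Delta)$ is log smooth. Since $(X,\Ff,B)$ is lc,
\begin{equation}\label{eq: Delta}
\Delta-B_V\text{ is effective and supported on }\Exc(h)|_V.
\end{equation}

All these data are defined over a countable algebraically closed field $k_0\subset\Cc$. For a very general point $z\in Z$, evaluation at $z$ embeds $k_0(Z)$ into $\Cc$. This embedding extends to an isomorphism $\bar k\cong\Cc$, which identifies $V_{\bar k}$ with the fiber $X'_z$. In this way $V_{\bar k}$ becomes a resolution of the normalization $L$ of the leaf $h(X'_z)$, and $K_V+B_V$ becomes the pullback of $K_L+B_L=(K_\Ff+B)|_L$. In particular, $\vol(K_V+B_V)=\vol(K_L+B_L)$.
\end{nota}

\begin{defn}
Let $0\leq\Theta\leq\Delta$ be a divisor on $V$ such that $(V,\Theta)$ has an lc model $(V^c,\Theta^c)$. A \emph{stable model} of $\Theta$ is a stable family $g\colon(Y,C)\to T$ over a smooth projective variety, such that $k':=\Cc(T)$ is a finite extension of $k$, the generic fiber is $(V^c,\Theta^c)_{k'}$, and $K_{Y/T}+C$ is nef. We put
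$$w(g):=\frac{\vol(K_{Y/T}+C)}{[k':k]}.$$
\end{defn}

Every such $\Theta$ has a stable model, by Proposition \ref{prop: extension} applied with the volume and the set of coefficients of $(V^c,\Theta^c)$. Pulling back a stable model along a generically finite surjective morphism from a smooth projective variety gives another stable model with the same value of $w$.

\section{Proof of the main theorems}

Both parts of Theorem \ref{thm: main} follow from one comparison.

\begin{prop}\label{prop: comparison}
In Notation \ref{nota: leaf}, let $g\colon(Y,C)\to T$ be a stable model of a divisor $0\leq\Theta\leq\Delta$. Then:
\begin{enumerate}
\item $w(g)\leq\vol(K_\Ff+B)$, with equality if $\Theta=\Delta$.
\item If $\Theta\geq\frac12(\Delta+\Theta')$ for some $\Theta'$ that has a stable model, then $w(g)\geq2^{-\dim X}\vol(K_\Ff+B)$.
\item $\vol(K_V+\Theta)\leq\vol(K_V+B_V)$.
\end{enumerate}
\end{prop}

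\begin{proof}
Let $k':=\Cc(T)$. The field $\Cc(Y)$ is the function field of $V_{k'}$, so it is an extension of $\Cc(X)$ of degree $[k':k]$. Choose a smooth projective model $W$ of this field with morphisms to $X'$ and $Y$. We obtain a morphism $p\colon W\to X$ of degree $[k':k]$ and a birational morphism $q\colon W\to Y$. The foliation $\Ff_W$ is induced by $W\to T$, so it is also the pullback of the foliation $\Gg$ induced by $g$. On the generic fibers over $T$ we have birational morphisms $\alpha\colon W_\eta\to V_{k'}$ and $\beta\colon W_\eta\to Y_\eta$.

For a divisor $\Phi$ on $V$, let $\Phi_W$ be the divisor on $W$ without vertical components such that $K_{W_\eta}+\Phi_W|_{W_\eta}=\alpha^*(K_V+\Phi)$. Put
$$D(\Phi):=K_{\Ff_W}+\Phi_W.$$
The map $\Phi\mapsto D(\Phi)$ is affine and preserves inequalities. Define $E_p$ and $E_q$ by
\begin{equation}\label{eq: two identities}
D(\Delta)=p^*(K_\Ff+B)+E_p,\qquad D(\Theta)=q^*(K_{Y/T}+C)+E_q.
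\end{equation}

We claim that $E_p$ is effective and $p$-exceptional, and that $E_q$ is effective and $q$-exceptional. For the vertical components, this is Lemma \ref{lem: vertical} applied to $(X,\Ff,B)$ and to $(Y,\Gg,C)$. The second triple is lc and has $K_\Gg=K_{Y/T}$ by Lemma \ref{lem: family is lc}. For the horizontal components, we restrict to $W_\eta$:
$$E_p|_{W_\eta}=\alpha^*(\Delta-B_V),\qquad E_q|_{W_\eta}=\alpha^*(K_V+\Theta)-\beta^*(K_{Y_\eta}+C_\eta).$$
The claim now follows from \eqref{eq: Delta} for $E_p$, and from the definition of the lc model for $E_q$.

(1) By \eqref{eq: two identities} and (V1),
\begin{equation}\label{eq: two volumes}
\vol D(\Delta)=[k':k]\cdot\vol(K_\Ff+B),\qquad \vol D(\Theta)=[k':k]\cdot w(g).
\end{equation}
Since $D(\Theta)\leq D(\Delta)$, this proves (1).

(2) After a base change we may assume that $\Theta'$ has a stable model over the same $T$, and we choose $W$ to dominate this model too. By \eqref{eq: two identities} for $\Theta'$, the divisor $D(\Theta')$ is the sum of a nef divisor and an effective divisor. As $D(\Theta)\geq\frac12D(\Delta)+\frac12D(\Theta')$, we get $\vol D(\Theta)\geq\vol\big(\frac12D(\Delta)\big)$. Now apply \eqref{eq: two volumes}.

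(3) We have
$$q^*(K_{Y/T}+C)\leq D(\Theta)\leq D(\Delta)=p^*(K_\Ff+B)+E_p.$$
The left-hand side is nef, so $q^*(K_{Y/T}+C)\leq p^*(K_\Ff+B)$ by (V2). Restricting to $W_\eta$ gives $\beta^*(K_{Y_\eta}+C_\eta)\leq\alpha^*(K_V+B_V)$. Taking volumes proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We add $1$ to $\Gamma$ and use Notation \ref{nota: leaf}. Then $\Delta$ has coefficients in $\Gamma$. By \eqref{eq: Delta}, $\vol(K_V+\Delta)\geq\vol(K_V+B_V)=v$, so $K_V+\Delta$ is big.

\medskip

(1) Let $e=e(d,\Gamma)$ be as in Theorem \ref{thm: pairs}(2), so that $K_V+e\Delta$ is big. Let $\gamma$ be the least positive element of $\Gamma$, and fix a positive integer $m$ with $\frac1m\leq\frac12(1-e)\gamma$. Define $\Theta$ by replacing each non-zero coefficient of $\Delta$ with the largest multiple of $\frac1m$ strictly below it. Each coefficient drops by at most $\frac1m$. Hence $\Theta$ has coefficients in $I_m$, and
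$$e\Delta\leq\tfrac12(\Delta+e\Delta)\leq\Theta\leq\Delta.$$
By Theorem \ref{thm: pairs}(1), $(V,e\Delta)$ and $(V,\Theta)$ have lc models, so $e\Delta$ and $\Theta$ have stable models.

Put $v':=\vol(K_V+\Theta)$. By Proposition \ref{prop: comparison}(3), $0<v'\leq v$. By Theorem \ref{thm: pairs}(3), $v'$ therefore lies in a finite set $J\subset(0,v]$ depending only on $d,\Gamma,v$. Proposition \ref{prop: extension} gives a stable model $g$ of $\Theta$ with $w(g)\in\Lambda(d,I_m,v')$. If $K_\Ff+B$ is big, then Proposition \ref{prop: comparison}(1) and (2), with $\Theta'=e\Delta$, show that
$$0<w(g)\leq\vol(K_\Ff+B).$$
So we can take for $\delta$ the least positive element of the discrete set $\bigcup_{v'\in J}\Lambda(d,I_m,v')$.

\medskip

(2) For $s<1$ close to $1$, the divisor $K_V+s\Delta$ is big, so $s\Delta$ has a stable model by Theorem \ref{thm: pairs}(1). Proposition \ref{prop: comparison}(3) gives $\vol(K_V+s\Delta)\leq v$. Letting $s\to1$, we find that
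$$\vol(K_V+\Delta)=v.$$

Next we show that $(V,\Delta)$ has an lc model. We may check this over $\bar k\cong\Cc$, where $V$ is a resolution of $L$. By hypothesis, $(L,B_L)$ has an lc model $(L^c,B^c)$. Put $H:=K_{L^c}+B^c$, and let $\alpha\colon\tilde V\to V$ and $\beta\colon\tilde V\to L^c$ be a common resolution. Since $K_V+B_V$ is the pullback of $K_L+B_L$ and $B_V\leq\Delta$,
$$\alpha^*(K_V+\Delta)=\beta^*H+R\quad\text{with }R\geq0.$$
Both $\beta^*H+R$ and $\beta^*H$ have volume $v$. By (V3), $H^{d-1}\cdot\beta_*R=0$. As $H$ is ample, $R$ is $\beta$-exceptional. The map $V\to L\dashrightarrow L^c$ extracts no divisor, so $(L^c,B^c)$ is the lc model of $(V,\Delta)$.

This model descends to $k$, has volume $v$, and has coefficients in $\Gamma$. By Proposition \ref{prop: extension}, $\Delta$ has a stable model $g$ with $w(g)\in\Gamma_0:=\Lambda(d,\Gamma,v)$. By Proposition \ref{prop: comparison}(1), $\vol(K_\Ff+B)=w(g)\in\Gamma_0$.
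\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: foliation}]
The triple $(X,\Ff,0)$ is lc, and $B_V\leq0$ in Notation \ref{nota: leaf}. On the other hand, when $K_\Ff$ is $\Qq$-Cartier, the divisor $B_L$ defined by $K_\Ff|_L=K_L+B_L$ is effective (see \cite{AD14} or \cite[2.11--2.13]{Dru17}). As $B_L$ is the pushforward of $B_V$, we get $B_L=0$, and $L$ has canonical singularities. If $v>0$, then $L$ has a good minimal model by \cite{BCHM10}, and Theorem \ref{thm: main}(2) applies. If $v=0$, then $\vol(K_\Ff)=0$, because a big divisor is big on a general leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: log family}]
If $Z$ is reducible, the hypotheses are understood over each component, and the volume is the sum of the volumes over the components of top dimension. The set $\Gamma_0$ constructed above is closed under addition, so we may assume that $Z$ is irreducible. Base change to a resolution of $Z$ preserves the volume and the general fiber, so we may assume that $Z$ is smooth. By Lemma \ref{lem: family is lc}, Theorem \ref{thm: main} then applies to the foliation induced by $X\to Z$.
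\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: family}]
A general fiber is its own good minimal model, so discreteness follows from Theorem \ref{thm: log family}(2). For the last assertion we may again assume that $Z$ is a smooth variety. A stable family of maximal variation with lc generic fiber has big relative canonical divisor \cite[Proposition 2.15]{PX17}, so Theorem \ref{thm: log family}(1) applies.
\end{proof}

\begin{rem}
The good minimal model in Theorem \ref{thm: main}(2) serves only to produce the lc model of the ordinary pair $(V,\Delta)$. For rational boundaries, the existence of minimal models and log abundance have been announced in the preprints \cite{Ope26a,Ope26b}. These results would make the hypothesis unnecessary when $\Gamma\subset\Qq$. Nothing in this paper depends on them.
\end{rem}

\end{document}
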